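# A genuine action of Thompson's groups on Khovanov's chain complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krushkal, Liles and Luo constructed a lax action of the oriented Thompson group $\vec F$ on a category of Khovanov complexes. We construct a genuine action of the whole group $F$ on the stabilization of Khovanov's categories of bounded complexes, and we extend it to $T$ and $V$. Every nonzero object has finite stabilizer in $V$, so $F$ acts freely on the isomorphism classes of nonzero objects. The action categorifies Jones' representation, and its matrix coefficients give the Khovanov homology of Jones' links.

## 1. Introduction

### Previous results

Let $H^m$ be Khovanov's arc ring over $\mathbb Z$, and let $\mathcal K^m_n$ be the homotopy category of bounded complexes of geometric $(H^m,H^n)$-bimodules [Kh]. We write $[\,\cdot\,]$ and $\{\cdot\}$ for the homological and quantum shifts, and $X\approx Y$ for isomorphism up to shifts.

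Jones [J1] constructed representations of Thompson's groups $F$ and $T$, and a link $L(g)$ for each $g\in F$. Krushkal, Liles and Luo [KLL] associated to $g\in F$ a $(2^{k+1},2^{k+1})$-tangle $T(\Theta_k(g))$, which we denote by $\tau_k(g)$. They proved two theorems.

* **(K1)** If $g\ne h$, then $\tau_k(g)$ and $\tau_k(h)$ are not isotopic for large $k$.
* **(K2)** The subgroup $\vec F<F$ has a *lax* action on $\overline{\mathcal K}^{2^k}_n$, the enlargement of $\mathcal K^{2^k}_n$ that allows countable sums and unbounded complexes.

The functors $P_g$ in (K2) do not form a group of equivalences: $P_e$ is an infinite sum of shifted identity functors. No faithfulness is proved for this action.

Later work extends the linear and knot-theoretic sides of Jones' program. Luo and Wan [LW] unify Jones' representations of braid groups and of $\vec F$. Chrisman, Liles and Molander [CLM] obtain virtual links from $V$. To my knowledge, (K2) remains the best result on actions of Thompson's groups on Khovanov complexes.

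### New results

Let $C_m\colon\mathcal K^m_n\to\mathcal K^{m+1}_n$ be the functor of the flat tangle with $2m$ vertical strands and one new arc to their right. Put
$$\mathcal K^\infty_n=\varinjlim\big(\mathcal K^1_n\xrightarrow{C_1}\mathcal K^2_n\xrightarrow{C_2}\cdots\big).$$
The definition of this triangulated category involves no trees and no crossings. Each functor $\mathcal K^m_n\to\mathcal K^\infty_n$ is faithful and injective on isomorphism classes (§4).

As in [KLL], an action is *genuine* if its functors are equivalences and its coherent structure maps $\mathrm{Id}\to P_e$ and $P_hP_g\to P_{hg}$ are isomorphisms. It is *strict* if these maps are identities.

**Theorem A (genuine action).** For every $n\ge0$, the group $F$ has a genuine action on $\mathcal K^\infty_n$ by exact functors commuting with shifts. For $n=0$ it extends to $T$. These actions are restrictions of a strict action of $V$ on a triangulated category $\mathcal V_n$ that contains $\mathcal K^\infty_n$, up to equivalence, as a full subcategory.

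**Theorem B (rigidity).** For every nonzero $X\in\mathcal V_n$, the group $\{g\in V: gX\approx X\}$ is finite. If $X$ comes from $\mathcal K^m_n$, this group embeds in $(\mathbb Z/2)\wr\mathfrak S_m$. In particular, all the actions in Theorem A are faithful, and
$$gX\not\approx hX\qquad\text{for all } g\neq h\text{ in }F\text{ and all } X\ne0 .$$

Finiteness is the best possible conclusion for $V$, since a finite subgroup $G$ fixes $\bigoplus_{g\in G}gX$ up to isomorphism.

**Theorem C (categorification).** Let $\Omega\in\mathcal K^\infty_0$ be the single arc.

1. For $g\in F$ there is an isomorphism, up to an overall grading shift,
$$\mathrm{Hom}^*(\Omega,g\Omega)\cong Kh(L(g))\otimes\mathbb Z[\xi_1,\xi_2,\dots]/(\xi_1^2,\xi_2^2,\dots).$$
The $\xi_i$ act through explicit endomorphisms of $\Omega$.
2. With $q=-A^2$, the group $K_0(\mathcal K^\infty_0)$ gives Jones' Kauffman bracket representation. The group $F$ acts freely on the lines of $K_0(\mathcal K_0^\infty)\otimes\mathbb Q(A)$.
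3. For finite $m$, in any action of $F$ on $\mathcal K^m_0$ by exact equivalences commuting with shifts, $[F,F]$ acts trivially on $K_0$.

Part 3 shows that no finite $m$ supports an action with the properties in part 2. At finite levels we obtain the following strengthenings of (K1) and (K2).

**Theorem D.**

1. Let $g\ne h$ in $F$, and let $k$ be at least the height of each tree in their reduced tree pairs. Then the Kauffman brackets of $\tau_k(g)$ and $\tau_k(h)$ are not proportional. Hence their Khovanov complexes are not homotopy equivalent, even up to shifts.
2. The whole group $F$ has a lax action on $\overline{\mathcal K}^{2^k}_n$ with degree-preserving structure maps. For $g\in\vec F$ its functors are the $P_g$ of [KLL], up to a grading shift on each summand.

The idea of obtaining actions from direct limits is due to Jones [J1, J2]. We index the limit by the poset of Brown, Stein and Farley [Br, St, Fa]. We use Bar-Natan's cobordisms [BN] without embeddings, as is done in virtual Khovanov homology (see [Tu]). The main new ingredient is Lemma 3.3, which controls the ways in which an object can come from a smaller level.

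We use the standard facts that $F$ is finitely generated and torsion-free, and that $[F,F]$, $T$ and $V$ are infinite simple groups [CFP].

## 2. Cobordism categories

To a finite set $I$ attach the oriented $0$-manifold $\{i^+,i^-:i\in I\}$. A *flat tangle* $I\to J$ is an abstract oriented $1$-dimensional cobordism between these $0$-manifolds. A *matching* on $I$ is a flat tangle $\emptyset\to I$ without circles.

Morphisms between flat tangles are $\mathbb Z$-linear combinations of abstract oriented dotted surfaces with corners, modulo Bar-Natan's relations [BN, §11.2]:

* a sphere is $0$, and a sphere with one dot is $1$;
* two dots on one component give $0$;
* a neck equals the sum of the two surfaces obtained by cutting it and dotting one side.

A saddle has degree $1$ and a dot has degree $2$. A circle is isomorphic to $\emptyset\{1\}\oplus\emptyset\{-1\}$.

Write $\bar\tau$ for the reflection of $\tau$. The morphisms between matchings $\alpha$ and $\beta$ have a basis obtained by filling each circle of $\bar\alpha\beta$ with a disc carrying at most one dot. Neck cutting shows that these elements span, and Khovanov's TQFT shows that they are independent.

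Fix $n\geq 0$. Let $\mathcal A(I)$ be the category of finite direct sums of shifted matchings equipped with a graded right action of $H^n$. Its morphisms have degree zero and commute with the action. Since $H^0=\mathbb Z$, the action is no extra data when $n=0$. Put
$$\mathcal C(I)=K^b(\mathcal A(I)),\qquad \mathrm{Hom}^*(X,Y)=\bigoplus_{p,j}\mathrm{Hom}(X,Y[p]\{j\}).$$
Only finitely many $p$ contribute to this sum. We use three standard features of these categories.

**Gluing.** A flat tangle $\tau\colon I\to J$ gives a functor $\mathcal A(I)\to\mathcal A(J)$, and cobordisms give natural transformations. The right adjoint of $\tau$ is $\tau^\vee=\bar\tau\{|J|-|I|\}$. The unit and counit are $\tau\times[0,1]$ with its corners bent. A bounded complex of flat tangles therefore gives an exact functor, whose right adjoint is the reflected dual complex.

**Dots.** A dot next to $i^-$ is a natural endomorphism $x_i$ of the identity functor. It has degree $2$, and $x_i^2=0$.

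**The planar part.** If $I$ is linearly ordered with $m$ elements, arrange its points as $1^+,1^-,\dots,m^+,m^-$. Planar flat tangles are oriented by checkerboard shading, and the morphisms among crossingless matchings form the ring $H^m$. As a left module, a geometric bimodule is a sum of shifts of the projectives attached to crossingless matchings. Thus $\mathcal K^m_n$ is identified with a full triangulated subcategory $\mathcal K(I)\subset\mathcal C(I)$, on which gluing a planar tangle is tensoring with its Khovanov bimodule [Kh]. For $n=0$, the subcategory $\mathcal K(I)$ depends only on the cyclic order of $I$.

Finally, diagrams of isotopic unoriented tangles have homotopy equivalent complexes, up to shifts [Kh; BN, Theorem 1]. These equivalences are given by cobordisms, so they remain valid in the presence of other, possibly non-planar, strands.

## 3. The caret functor

Let $(a,b)$ be an ordered pair of distinct elements of $J$. Let $J/ab$ be the set obtained by replacing them with one element $i$.

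Jones' *caret tangle* $J/ab\to J$ has a strand from $i^+$ to $a^+$, a strand from $i^-$ to $b^+$, and an arc from $a^-$ to $b^-$ that crosses the second strand once. It is the identity on the other points. Its two smoothings join the following pairs:
$$U:\ (i^+a^+),\ (i^-b^-),\ (a^-b^+);\qquad\quad W:\ (i^+a^+),\ (i^-a^-),\ (b^+b^-).$$
Let $U_0,U_1$ be these two flat tangles, listed as the $0$-smoothing and the $1$-smoothing. The arguments below work for either crossing convention. Define
$$R_{ab}=\big[\,U_0\xrightarrow{\text{saddle}}U_1\{-1\}\,\big]\colon\ \mathcal C(J/ab)\to\mathcal C(J),$$
with $U_0$ in homological degree $0$. Up to shift, its right adjoint $R_{ab}^\vee$ is the complex of the reflected diagram.

**Lemma 3.1.** Let $R=R_{ab}$.

1. $R^\vee R\simeq \mathrm{Id}\oplus\mathrm{Id}\{2\}$.
2. Every element of $\mathrm{Hom}^*(RX,RY)$ is uniquely of the form $Rf+x_aRf'$ with $f,f'\in\mathrm{Hom}^*(X,Y)$.
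3. $x_a+x_b=0$ on $RX$.

*Proof.* The tangles $\bar UW$ and $\bar WU$ are identities. Each of $\bar UU$ and $\bar WW$ is the identity together with a circle. Let $y=x_i$, and let $1$ and $z$ denote the undotted and dotted births of the circle.

Then $R^\vee R$ is a complex of shifted identity functors whose differentials are matrices over $B=\mathbb Z[y]/(y^2)$:
$$B\xrightarrow{\ d\ }(B\oplus Bz)\oplus(B\oplus Bz)\xrightarrow{\ d'\ }B .$$
The middle summands are $\bar UU$ and $\bar WW$, in that order. The differentials split off and merge the circle, so
$$d(1)=(y+z,\,y+z),\qquad d'(f,f')=\pm(f-f')\big|_{z=y}.$$
Under the adjunction, the endomorphisms $\mathrm{id}$, $x_a$ and $x_b$ of $R$ correspond to the cycles $(1,1)$, $(z,y)$ and $(y,z)$. The last two add up to $d(1)$, which proves part 3.

The four elements
$$d(1),\qquad (1,0),\qquad (1,1),\qquad (z,y)$$
form a homogeneous $B$-basis of the middle term, and $d'(1,0)=\pm1$. So the complex is the direct sum of two contractible complexes and the two summands generated by $(1,1)$ and $(z,y)$. This proves part 1, and part 2 follows by adjunction. ∎

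Let $\widehat{\mathcal C}(I)$ be the idempotent completion of $\mathcal C(I)$. The functors, the adjunctions and Lemma 3.1 extend to it. The next two lemmas take place in these completions.

**Lemma 3.2.** The functor $R$ is faithful. If $RX\cong RY$, then $X\cong Y$. Every retract of $RY$ is isomorphic to $RY'$ for some retract $Y'$ of $Y$.

*Proof.* Since $x_a$ is central and $x_a^2=0$, the rule $Rf+x_aRf'\mapsto f$ respects composition and identities. This gives the first two claims.

If $e=Re_0+x_aRe_1$ is idempotent, then so is $e_0$. Put $e'=Re_0$ and $\theta=ee'+(1-e)(1-e')$. Then $\theta\equiv1$ modulo $x_a$, so $\theta$ is invertible, and $e\theta=\theta e'$. Hence the image of $e$ is isomorphic to $R(\operatorname{im}e_0)$. ∎

Say that $X$ *descends along* $(a,b)$ if $X\cong R_{ab}Y$ for some $Y$.

**Lemma 3.3.** Suppose $0\ne X\cong R_{ab}Y\cong R_{cd}Y'$.

1. The sets $\{a,b\}$ and $\{c,d\}$ are equal or disjoint.
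2. If they are disjoint, then $Y$ descends along $(c,d)$.
3. If $(c,d)=(b,a)$, then $Y$ descends along no pair containing the new element $i\in J/ab$.

*Proof.* (1) By Lemma 3.1(3), $x_c+x_d=0$ on $X$. Suppose exactly one of $c,d$ lies in $\{a,b\}$, and call the other one $j$. On $R_{ab}Y$ we then have
$$x_c+x_d=R_{ab}(x_j)\pm x_aR_{ab}(\mathrm{id}_Y).$$
Lemma 3.1(2) forces $\mathrm{id}_Y=0$, a contradiction.

(2) The two carets involve disjoint sets of points. So $Y$ is a retract of
$$R_{ab}^\vee X\cong R_{ab}^\vee R_{cd}Y'\cong R_{cd}R_{ab}^\vee Y'.$$
Apply Lemma 3.2.

(3) Call the new element $i$ in both $J/ab$ and $J/ba$. Let $U',W'$ be the smoothings for the pair $(b,a)$, and let $E$ be the cap-cup tangle on $i^+,i^-$. Tracing the arcs gives
$$\overline{U'}U=\overline{W'}W=E,\qquad \overline{U'}W=\overline{W'}U=\mathrm{Id}.$$
Hence, with $s$ and $s'$ the saddles,
$$R_{ba}^\vee R_{ab}\cong\Big[\mathrm{Id}\{2\}\xrightarrow{(s,s)}E\{1\}\oplus E\{1\}\xrightarrow{(s',-s')}\mathrm{Id}\Big].$$
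Splitting off the diagonal copy of $E\{1\}$ shows that this complex has the direct summand
$$\sigma=\big[\mathrm{Id}\{2\}\xrightarrow{s}E\{1\}\big].$$
Up to shift, $\sigma$ is the complex of a crossing between the strands $i^+$ and $i^-$. By symmetry, $\sigma$ is also a summand of $R_{ab}^\vee R_{ba}$.

Lemma 3.1(1) gives
$$R_{ba}^\vee R_{ab}Y\cong Y'\oplus Y'\{2\},\qquad R_{ab}^\vee R_{ba}Y'\cong Y\oplus Y\{2\}.$$
So $\sigma^2Y$ is a retract of a sum of quantum shifts of $Y$.

Now suppose $Y\cong R'Z$, where $R'$ is $R_{ij}$ or $R_{ji}$. Applying $R'^\vee$, we find that
$$R'^\vee\sigma^2R'Z\ \text{ is a retract of a sum of quantum shifts of }Z.\tag{$*$}$$

Up to shift, $R'^\vee\sigma^2R'$ is the complex of a classical tangle diagram. In it the two caret arcs close up to a circle through $i^-$ and $j^-$. The subarc of this circle through $j^-$ contains both caret crossings and passes entirely over, or entirely under, the rest of the diagram. Moving this subarc aside turns the diagram into the partial closure of $\sigma^2$ along the strand $i^-$, together with vertical strands.

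Suppress quantum shifts and an overall homological shift. The standard reduction of a full twist on two strands is
$$\sigma^2\simeq[\mathrm{Id}\xrightarrow{s}E\to E],$$
where the second map is the difference of the dots on the cap and the cup. Its partial closure is
$$\big[\mathrm{Id}\sqcup\bigcirc\xrightarrow{\text{merge}}\mathrm{Id}\xrightarrow{0}\mathrm{Id}\big]\simeq\mathrm{Id}\oplus\mathrm{Id}[-2].$$
These two summands lie in different homological degrees. By $(*)$, there is therefore an $r\ne0$ such that $Z[r]$ is a retract of a sum of quantum shifts of $Z$.

It follows that the finite set
$$\{p:\mathrm{Hom}(Z,Z[p]\{l\})\neq0\text{ for some }l\}$$
is stable under $p\mapsto p-r$. It is therefore empty. So $Z=0$, contradicting $X\ne0$. ∎

## 4. Proof of Theorem A

### The poset

Let $\mathfrak C=\{0,1\}^{\mathbb N}$, ordered lexicographically. Regard a finite binary word $w$ as the map $z\mapsto wz$ of $\mathfrak C$. A *chart* is an injection $\phi\colon\mathfrak C\to\mathfrak C$ such that the composite $\phi w$ is a word for all sufficiently long words $w$. The group of bijective charts is $V$.

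A *vertex* is a finite set of charts whose images partition $\mathfrak C$. A *simple expansion* replaces one chart $\phi$ by $\phi0$ and $\phi1$. Write $v\le u$ if $u$ is obtained from $v$ by simple expansions, and let $N(u,v)$ be the set of charts expanded on the way.

Each ordered pair $(a,b)$ of distinct elements of $u$ equals $(\phi0,\phi1)$ for a unique chart $\phi$. So the vertices immediately below $u$ are exactly the *contractions* $u/ab$. The group $V$ acts on this poset by postcomposition.

A *tree* is a vertex consisting of words, for example $o=\{\mathrm{id}\}$. Every vertex lies below a tree, and any two trees have a common expansion. Hence the poset is directed.

Put $D(v)=\{\phi w:\phi\in v,\ w\text{ a word}\}$. The map $u\mapsto D(u)$ identifies the vertices above $v$ with the cofinite subsets of $D(v)$ that are closed under $\phi\mapsto\phi0$ and $\phi\mapsto\phi1$. Thus $D(v)\cap D(v')$ determines a least upper bound $v\vee v'$.

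A vertex is *ordered* if its charts are increasing maps onto intervals. Its charts are then linearly ordered. The ordered vertices include the trees, and they are preserved by expansions, by $F$, and by contractions of consecutive pairs $a<b$.

### The limit category

Let $v\le u$ and $S\subset N(u,v)$. Let $U_S\colon v\to u$ be the flat tangle that uses $U_1$ at the carets in $S$ and $U_0$ at the others. The saddles $s_c$ at different carets $c$ commute. For $X\in\mathcal C(v)$ define
$$R_{uv}X=\bigoplus_{p,S}U_SX^p\{-|S|\}\otimes\Lambda^{|S|}(\mathbb Z^S),$$
where the displayed term has homological degree $p+|S|$. The differential is
$$U_S(d_X)\otimes1+(-1)^p\sum_{c\notin S}s_c\otimes(c\wedge-).$$
The exterior powers have rank one and only record signs. We have $R_{vv}=\mathrm{Id}$, and for a simple expansion we recover the caret functor.

For $v\le u\le u'$ we have $N(u',v)=N(u,v)\sqcup N(u',u)$. The map $\omega\otimes\omega'\mapsto\omega\wedge\omega'$ gives an isomorphism
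$$R_{u'u}R_{uv}\cong R_{u'v}.\tag{4.1}$$
It commutes with the differentials because $c\wedge\omega\wedge\omega'=(-1)^{\deg\omega}\,\omega\wedge c\wedge\omega'$. The isomorphisms (4.1) are associative because the wedge product is.

Define $\mathcal V_n$ to have objects $(v,X)$ with $X\in\mathcal C(v)$, and morphisms
$$\mathrm{Hom}\big((v,X),(v',X')\big)=\varinjlim_{u\ge v,v'}\mathrm{Hom}_{\mathcal C(u)}(R_{uv}X,R_{uv'}X').$$
The transition maps use (4.1), and composition is computed at a common upper bound. The functors $\iota_vX=(v,X)$ satisfy $\iota_uR_{uv}\cong\iota_v$.

Call a triangle distinguished if it is isomorphic to the image of a distinguished triangle under some $\iota_v$. The functors $R_{uv}$ are exact, and (4.1) respects the shifts. Each axiom of a triangulated category involves finitely many objects, morphisms and equations, so it can be checked at a single vertex. Hence $\mathcal V_n$ is triangulated.

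### The action

An element $g\in V$ gives a bijection $v\to gv$, and hence a relabelling isomorphism $g_*\colon\mathcal C(v)\to\mathcal C(gv)$. These satisfy $(hg)_*=h_*g_*$.

The bijection $N(u,v)\to N(gu,gv)$ induces maps on the exterior powers. These give isomorphisms $g_*R_{uv}\cong R_{gu,gv}\,g_*$, which are compatible with wedge products and with multiplication in $V$. Therefore
$$g(v,X)=(gv,g_*X)$$
defines a strict action of $V$ on $\mathcal V_n$, by exact functors commuting with shifts.

Let $\mathcal P_n\subset\mathcal V_n$ be the full subcategory of objects isomorphic to some $\iota_vX$ with $v$ ordered and $X\in\mathcal K(v)$. It is $F$-invariant. By expanding, we may take $v$ to be an arbitrarily large tree.

If $g\in T$ and $s$ is a large tree, then $gs$ is a tree and the bijection $s\to gs$ preserves the cyclic order. So $\mathcal P_0$ is $T$-invariant.

### Identification of $\mathcal P_n$ with $\mathcal K_n^\infty$

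Expand the words one at a time in order of length. This gives a cofinal chain of trees $o=t_1<t_2<\cdots$ with $|t_m|=m$. So $\mathcal P_n$ is equivalent to the limit of the categories $\mathcal K^m_n$ along the caret functors $R_m=R_{t_{m+1},t_m}$.

A caret tangle consists of a new arc followed by a crossing. The new arc can be created at the far right and then braided into position. Hence the tangle of $R_m$ is isotopic to $\beta_mC_m$ for some braid $\beta_m$ on $2m+2$ strands.

Define braids by $\gamma_1=1$ and $\gamma_{m+1}=\beta_m(\gamma_m\sqcup1_2)$, where $1_2$ denotes two vertical strands. As tangles,
$$R_m\gamma_m\simeq\beta_mC_m\gamma_m\simeq\gamma_{m+1}C_m.$$
Let $\Psi_m$ be the autoequivalence of $\mathcal K^m_n$ given by $\gamma_m$, with $\Psi_1=\mathrm{Id}$. Choose the shifts of the $\Psi_m$ inductively so that $R_m\Psi_m\cong\Psi_{m+1}C_m$ as exact functors.

Since the indexing poset is a sequence, these isomorphisms need satisfy no further compatibility. So the $\Psi_m$ induce an exact equivalence $\mathcal K^\infty_n\simeq\mathcal P_n$. Transporting a strict action along an equivalence gives a genuine action. This proves Theorem A. ∎

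The equivalence and Lemma 3.2 also show that $\mathcal K^m_n\to\mathcal K^\infty_n$ is faithful and injective on isomorphism classes.

## 5. Proof of Theorem B

Form the same limit from the categories $\widehat{\mathcal C}(v)$. It contains $\mathcal V_n$ as a full $V$-invariant subcategory. For $X\ne0$ define
$$\Sigma(X)=\{v: X\cong\iota_vX_v\text{ for some }X_v\in\widehat{\mathcal C}(v)\}.$$
This set is nonempty, closed upwards, and unchanged by shifts of $X$. It satisfies $\Sigma(gX)=g\Sigma(X)$.

Any isomorphism in the limit is realized at some vertex. So Lemma 3.2 shows that $X_v$ is unique up to isomorphism. Consequently, for $u\in\Sigma=\Sigma(X)$, we have $u/ab\in\Sigma$ exactly when $X_u$ descends along $(a,b)$.

Suppose $u/ab$ and $u/cd$ are distinct elements of $\Sigma$. By Lemma 3.3, one of the following holds.

* **(α)** The pairs are disjoint, and the double contraction $u/ab/cd$ lies in $\Sigma$.
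* **(β)** We have $(c,d)=(b,a)$, and no contraction of $u/ab$ or $u/ba$ involving its new chart lies in $\Sigma$.

For a vertex $v$, consider the set of unordered pairs
$$\pi(v)=\big\{\{\phi0,\phi1\}:\phi\in v\big\}.$$
Note that $\pi(u/ab)=\pi(u/ba)$.

**Claim.** The function $\pi$ takes the same value on all minimal elements of $\Sigma$.

The proof follows Newman's diamond lemma. We show by induction on $|u|$ that, for $u\in\Sigma$, the function $\pi$ has a single value $\kappa(u)$ on the minimal elements of $\Sigma$ below $u$.

This is clear if $u$ is minimal. Otherwise, each minimal element below $u$ lies below a contraction of $u$ that belongs to $\Sigma$. So it suffices to show that any two such contractions have the same value of $\kappa$.

In case (α), both values equal $\kappa(u/ab/cd)$.

In case (β), if $u/ab$ and $u/ba$ are both minimal, we use $\pi(u/ab)=\pi(u/ba)$. Otherwise one of them has a contraction in $\Sigma$, along a pair $(e,f)$ contained in $u\setminus\{a,b\}$. Then $u/ef\in\Sigma$, because $\Sigma$ is closed upwards. Applying case (α) twice gives
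$$\kappa(u/ab)=\kappa(u/ef)=\kappa(u/ba).$$
This completes the induction. The claim follows because $\Sigma$ is directed.

Call the common value $\pi(X)$. It consists of $k$ pairs of charts, where $k\le|v|$ for every $v\in\Sigma(X)$.

If $gX\approx X$, then $g\pi(X)=\pi(X)$. So $g$ permutes these $2k$ charts and preserves their pairing. Their images cover $\mathfrak C$, so this permutation determines $g$. The stabilizer therefore embeds in $(\mathbb Z/2)\wr\mathfrak S_k$. If $X$ comes from $\mathcal K^m_n$, then $t_m\in\Sigma(X)$, so $k\le m$.

Since $F$ is torsion-free, its stabilizers are trivial. For $T$ and $V$, the kernel of the action on $\approx$-classes is a finite normal subgroup of an infinite simple group, and hence is trivial. ∎

## 6. Proof of Theorem C

In this section $n=0$.

**Part 1.** Let $t$ be a tree. For $w\in D(t)$, let $\xi_w$ be the dot $x_{w0}$, taken at any tree above $t$ that contains $w0$. The choice of tree does not matter, because this dot commutes with carets at other leaves. Iterating Lemma 3.1(2) gives
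$$\mathrm{Hom}^*(\iota_tX,\iota_tY)\cong\mathrm{Hom}^*(X,Y)\otimes\mathbb Z[\xi_w:w\in D(t)]/(\xi_w^2).\tag{6.1}$$

Let $\Omega_t\in\mathcal K(t)$ be the image of the single arc under $R_{to}$. Let $(s,t)$ be the reduced tree pair of $g$, so that $gs=t$. Then $\Omega\cong\iota_t\Omega_t$ and $g\Omega\cong\iota_tg_*\Omega_s$.

By §2, the Hom complex from $\Omega_t$ to $g_*\Omega_s$ is Khovanov's cube complex of the diagram obtained by gluing the tangle of $s$ to the reflected tangle of $t$. This is Jones' diagram of $L(g)$. Now apply (6.1). In particular, $Kh(L(g))$ is the quotient of $\mathrm{Hom}^*(\Omega,g\Omega)$ by the action of the $\xi_w$ with $w\in D(t)$.

**Part 2.** For an ordered vertex $v$, the group $K_0(\mathcal K(v))$ is the free $\mathbb Z[q^{\pm1}]$-module on the crossingless matchings [Kh]. Moreover, $K_0(\mathcal P_0)$ is the direct limit of these groups.

With $q=-A^2$, a circle has value $-A^2-A^{-2}$, and
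$$[R]=U_0-q^{-1}U_1=A^{-1}(AU_0+A^{-1}U_1).$$
The last factor is the Kauffman bracket of the caret. Multiplying level $v$ by $A^{|v|}$ therefore identifies our direct system, equivariantly, with the one defining Jones' representation ([J1]; see also [LW, §2.2]).

Put $M_v=K_0(\mathcal K(v))\otimes\mathbb Q(A)$. Since $[R^\vee][R]=1+q^2$, each $M_v$ is a subspace of the limit. We claim:

$(**)$ For each nonzero vector $y$ in the limit, there is a least ordered vertex $v$ with $y\in M_v$.

Suppose $y=[R_{ab}]y_1=[R_{cd}]y_2$ in $M_u$, for two different consecutive pairs. If the pairs are disjoint, then
$$(1+q^2)y_1=[R_{cd}][R_{ab}^\vee]y_2,$$
so $y\in M_{u/ab/cd}$.

Otherwise we may assume $c=b$. In the tangle of $R_{bd}^\vee R_{ab}$, the two caret arcs join to form one strand, which passes over (or under) two others. So this tangle is a braid, and its reflection $R_{ab}^\vee R_{bd}$ is the inverse braid. Applying the two in turn to $y_1$ gives
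$$\pm q^jy_1=(1+q^2)^2y_1$$
for some $j$. This forces $y=0$.

Thus only case (α) of §5 occurs, and the same induction shows that the minimal vertex is unique. This proves $(**)$.

An element of $F$ that fixes the line of $y$ fixes its least vertex. It permutes the charts of that vertex preserving their order, so it is the identity.

**Part 3.** Such an action gives a homomorphism $F\to GL_N(\mathbb Z[q^{\pm1}])$. By Malcev's theorem, finitely generated linear groups are residually finite. So the infinite simple group $[F,F]$ maps trivially. ∎

## 7. Proof of Theorem D

Let $r$ be the tree consisting of all words of length $k$. The tangle that [KLL] assigns to a forest is the composite of its caret tangles.

**Part 1.** By [KLL, §3.1], $\Theta_k(g)$ is an inverse forest followed by a forest. Explicitly, there are trees $s,t\le r$ with $gs=t$ such that the functor of $\tau_k(g)$ is $R_{rt}\,g_*R_{rs}^\vee$, up to shift. Indeed, one starts from the reduced tree pair of $g$, and each reduction of the strand diagram expands $s$ and $t$ simultaneously. Let $s',t'$ be the corresponding trees for $h$.

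The map $[R^\vee_{rs}]$ is surjective. So the Kauffman bracket of $\tau_k(g)$, acting on $M_r$, has image $M_t$. If the two brackets are proportional, then $M_t=M_{t'}$.

The dimensions of the spaces $M_v$ are Catalan numbers, so the finitely many subspaces $M_{t/ab}\subset M_t$, for consecutive pairs $(a,b)$, are proper. Choose $y\in M_t$ outside their union. Its least vertex is $t$, so $t\le t'$ by $(**)$. By symmetry, $t=t'$.

Reflecting the diagrams and replacing $A$ by $A^{-1}$ gives $s=s'$ in the same way. Hence $g=h$.

**Part 2.** The planar functors and adjunctions above are given by complexes of bimodules. They therefore extend to the categories $\overline{\mathcal K}^{|v|}_n$, for $v$ ordered, and they preserve countable sums. Form the limit of these categories as in §4. It carries a strict action of $F$, and its transition functors are faithful by Lemma 3.1(1).

For $g\in F$ put
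$$Q_g=\bigoplus_{u\,\ge\, r\vee gr}Q_g^u,\qquad Q^u_g=R_{ur}^\vee R_{u,gr}\,g_*.$$
The reduced strand diagram $\Theta_k(g)$ consists of the two forests from $gr$ and from $r$ to $r\vee gr$. The vertices $u\ge r\vee gr$ correspond to the forests $L$ that [KLL] inserts between them. So for $g\in\vec F$, the functors $Q_g^u$ are the summands of $P_g$, up to shifts.

By adjunction, morphisms $Y\to Q_g^uX$ correspond bijectively to those morphisms $\iota_rY\to g\iota_rX$ that are defined at the vertex $u$. Let
$$\varepsilon_g\colon\iota_rQ_g^uX\to g\iota_rX$$
correspond to the identity. It is natural in $X$.

The composite
$$h(\varepsilon_g)\circ\varepsilon_h\colon\ \iota_rQ_h^uQ_g^{u'}X\to hg\,\iota_rX$$
is defined at $u\vee hu'$. It therefore corresponds to a natural map $Q_h^uQ_g^{u'}\to Q_{hg}^{u\vee hu'}$ of degree zero. Summing these maps gives $\mu_{h,g}\colon Q_hQ_g\to Q_{hg}$. Let $\lambda\colon\mathrm{Id}\to Q_e$ be the inclusion of the summand $Q_e^r=\mathrm{Id}$.

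On a summand $Q_f^uQ_h^{u'}Q_g^{u''}$, both sides of the associativity axiom land in the summand indexed by $u\vee fu'\vee fhu''$. By naturality of $\varepsilon$, both correspond to
$$fh(\varepsilon_g)\circ f(\varepsilon_h)\circ\varepsilon_f.$$
So they are equal. The unit axioms hold because $\varepsilon_e$ is the identity on $Q_e^r$, and because $r\vee u=u=u\vee gr$ for $u\geq r\vee gr$. ∎

The structure maps here have no sign ambiguity. We do not compare them with those of [KLL], which are built from tangle cobordism maps defined up to sign.

## References

* [BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).
* [Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987).
* [CFP] J. Cannon, W. Floyd, W. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996).
* [CLM] M. Chrisman, L. Liles, M. Molander, *Thompson's group $V$ and virtual link theory*, arXiv:2607.28406.
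* [Fa] D. Farley, *Actions of picture groups on CAT(0) cubical complexes*, Geom. Dedicata 110 (2005).
* [J1] V. F. R. Jones, *Some unitary representations of Thompson's groups $F$ and $T$*, J. Comb. Algebra 1 (2017).
* [J2] V. F. R. Jones, *A no-go theorem for the continuum limit of a periodic quantum spin chain*, Comm. Math. Phys. 357 (2018).
* [Kh] M. Khovanov, *A functor-valued invariant of tangles*, Algebr. Geom. Topol. 2 (2002).
* [KLL] V. Krushkal, L. Liles, Y. Luo, *Thompson's group $F$, tangles, and link homology*, arXiv:2403.16838.
* [LW] Y. Luo, S. Wan, *On unifying Jones representations of braid groups and Thompson's group*, arXiv:2610.09333.
* [St] M. Stein, *Groups of piecewise linear homeomorphisms*, Trans. Amer. Math. Soc. 332 (1992).
* [Tu] D. Tubbenhauer, *Virtual Khovanov homology using cobordisms*, arXiv:1111.0609.
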